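\documentclass[10pt,a4paper,reqno]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pt}{\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\grad}{grad}

\title{The gradient flow of Spin(7)-structures in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Dwivedi's theorem that the negative gradient flow of the torsion energy of Spin(7)-structures on a compact $8$-manifold has a unique solution for a short time. We write the flow as an equation in divergence form in which the $4$-form $\Phi$ is differentiated in space only through $d\Phi$. Uniqueness then follows from one $L^2$ estimate for the difference of two solutions, with no gauge fixing and no harmonic map heat flow. Existence follows from DeTurck's trick, with a dimension count in place of the usual computation of symbols.
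\end{abstract}

\section{Introduction}\label{sec:intro}

A Spin(7)-structure on an $8$-manifold $M$ is a $4$-form $\Phi$ modelled at every point on the Cayley form. It determines a metric $g$ and a torsion tensor $T$, which vanishes exactly when $\Phi$ is parallel. General flows of such structures were first considered by Karigiannis \cite{Kar08}, and the flow which decreases the torsion while fixing the metric was studied in \cite{DLS24}. Dwivedi \cite{Dwi24} let the metric vary as well and arrived at the following flow. The notation is recalled in \S\ref{sec:prelims}.

\begin{definition}
Let $M^8$ be compact. The \emph{energy} of a Spin(7)-structure is $E(\Phi)=\frac12\int_M|T|^2\vol_\Phi$. The \emph{negative gradient flow} starting at $\Phi_0$ is
\begin{equation}\label{GF}
\frac{\pt\Phi}{\pt t}=Q(\Phi):=\big(-\Ric+2\cL_{T_8}g+T*T-|T|^2g+2\Div T\big)\diamond\Phi,\qquad \Phi(0)=\Phi_0,\tag{GF}
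\end{equation}
where $(T*T)_{ij}=8T_{b;il}T_{j;lb}-8T_{j;il}T_{b;lb}+2T_{i;lb}T_{j;lb}$.
\end{definition}

\noindent
The purpose of this note is to give a simpler proof of the main theorem of \cite{Dwi24}.

\begin{theorem}[Dwivedi]\label{thm:main}
For every Spin(7)-structure $\Phi_0$ on a compact $8$-manifold, there is $\varepsilon=\varepsilon(\Phi_0)>0$ such that \eqref{GF} has a smooth solution on $[0,\varepsilon)$. Any two smooth solutions agree for as long as both are defined.
\end{theorem}

\noindent
The proof in \cite{Dwi24} computes the principal symbols of $\Ric$, $\cL_{T_8}g$ and $\Div T$, corrects the DeTurck vector field by a multiple of $T_8$, and estimates the cross terms in the resulting symbol. For uniqueness, it moves both solutions into this gauge by means of the flow of $T_8$ and the harmonic map heat flow. Fadel--Fowdar--Loubeau--Moreno--S\'a Earp \cite{FFLMS26} recently extended the theorem to other structure groups, again by computing these symbols and modifying DeTurck's trick. Earlier, Weiss--Witt \cite{WW12} treated an analogous flow of $\mathrm G_2$-structures, and Ammann--Weiss--Witt \cite{AWW16} the closely related spinor flow. Both obtain uniqueness by solving an auxiliary parabolic equation for maps $M\to M$.

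\medskip\noindent
Our proof rests on rewriting \eqref{GF} as
\begin{equation}\label{eq:intro}
G(\Phi)\,\pt_t\Phi=-\Pi(\Phi)\,d^*\big(K(\Phi)\,d\Phi\big)+q(\Phi,d\Phi).
\end{equation}
Here $d^*$ is the codifferential of a fixed metric, $G$ and $K$ are positive definite, and $\Pi$ projects onto the tangent space to the orbit of $\Phi$. The coefficients are pointwise functions of their arguments, and we never need their values. This has two consequences.
\begin{enumerate}
\item If $u$ is the difference of two solutions, the leading term of \eqref{eq:intro} controls $du$, though not the full derivative of $u$. But all error terms are bounded by $u$ and $du$. So uniqueness follows from Gr\"onwall's inequality for the degenerate equation itself, without diffeomorphisms or any parabolic theory.
\item The symbol of \eqref{eq:intro} at $\xi$ is visibly nonnegative, and it vanishes only on forms $\eta$ with $\xi\wedge\eta=0$. The count $43-35=8$ shows that these all come from diffeomorphisms, which is what DeTurck's trick \cite{DeT83} requires for existence.
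\end{enumerate}
The only analytic result we quote is short-time existence for strongly parabolic systems.

\medskip\noindent
Several ingredients are known. That $d\Phi$ determines $T$ is due to Fern\'andez \cite{Fer86}, and Krasnov \cite{Kra24} used this to write the Euler--Lagrange equations of quadratic torsion functionals with exterior derivatives only. Lemma~\ref{lem:count}(ii) is part of the ellipticity of the Spin(7) orbit in the sense of Goto \cite{Got02}. Our existence argument, including the choice of gauge, is modelled on \cite{WW12}. Energy proofs of uniqueness without gauge fixing were given by Kotschwar \cite{Kot14} for the Ricci flow and by Lotay--Wei \cite{LW17} for the Laplacian flow. They use enlarged systems which include the differences of the connections and curvatures. The contribution here is the observation that \eqref{eq:intro} makes both the gauge and the enlargement unnecessary for uniqueness, so that the plain $L^2$ argument familiar from the Yang--Mills and harmonic map heat flows applies.

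\medskip\noindent
In \S\ref{sec:prelims} we collect the algebra that we need. The divergence form is derived in \S\ref{sec:flow}, and Theorem~\ref{thm:main} is proved in \S\ref{sec:ste}. No result of \cite{Dwi24} is used.

\medskip\noindent
We keep the conventions of \cite{Dwi24}. Manifolds have no boundary. Indices refer to a local $g$-orthonormal frame $e_i$ with dual frame $e^i$, repeated indices are summed, and $\langle\cdot,\cdot\rangle$ is the full contraction of tensors. For the Levi-Civita connection $\nabla$ of $g$ we have $\nabla_i\nabla_j\alpha_k-\nabla_j\nabla_i\alpha_k=-R_{ijkl}\alpha_l$ and $R_{ij}=R_{lijl}$.

\section{Preliminaries on Spin(7)-structures}\label{sec:prelims}

The background recalled in this section can be found in \cite{Bry87}, \cite[Chapter 10]{Joy00} and \cite{Kar08}. The three lemmas are also known, and we include their short proofs.

\subsection{Admissible forms}

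Write $\Lambda^k=\Lambda^kT^*M$ and $S^2=S^2T^*M$. Spin(7)-structures are the sections of the bundle $\cA\subset\Lambda^4$ of \emph{admissible} forms. This is an embedded submanifold whose fibre is the orbit of the Cayley form under the general linear group. A $2$-tensor $B$ acts on forms by
\[
B\diamond\alpha=B_{ij}\,e^i\wedge(e_j\lrcorner\,\alpha),
\]
so the tangent space at $\Phi$ to the fibre of $\cA$ is $V_\Phi=\{B\diamond\Phi\}$. The kernel of $B\mapsto B\diamond\Phi$ is the Lie algebra $\Lambda^2_{21}\subset\Lambda^2$ of Spin(7). The projection onto its orthogonal complement $\Lambda^2_7\subset\Lambda^2$ is
\begin{equation}\label{eq:pi7}
\pi_7(\beta)_{ij}=\tfrac14\beta_{ij}-\tfrac18\beta_{kl}\Phi_{klij}.
\end{equation}
Thus $B\mapsto B\diamond\Phi$ identifies $S^2\oplus\Lambda^2_7$ with $V_\Phi$, and $\dim V_\Phi=43$.

\medskip\noindent
The group Spin(7) is transitive on $S^7$ with stabilizer $\mathrm G_2$, and the restriction of $\Phi$ to any hyperplane $H$ is, up to sign, the $4$-form of a $\mathrm G_2$-structure on $H$. Its $\GL(H)$-orbit has dimension $49-14=35$, and so is open in $\Lambda^4H^*$ (see \cite{Hit01}).

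\begin{lemma}\label{lem:count}
Let $\Phi\in\cA_x$ and $0\neq\xi\in T_x^*M$. Then
\begin{enumerate}
\item[(i)] $\xi\wedge V_\Phi=\xi\wedge\Lambda^4$;
\item[(ii)] if $\eta\in V_\Phi$ and $\xi\wedge\eta=0$, then $\eta=\xi\wedge(Y\lrcorner\,\Phi)$ for some $Y\in T_xM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=\ker\xi$, so that $\xi\wedge\eta=0$ if and only if $\eta|_H=0$. Every endomorphism of $H$ extends to one of $T_xM$, and the orbit of $\Phi|_H$ is open. Hence the restriction map $V_\Phi\to\Lambda^4H^*$ is onto, which gives (i). Its kernel has dimension $43-35=8$ and contains the forms $\xi\wedge(Y\lrcorner\,\Phi)=(\xi\otimes Y)\diamond\Phi$. These make up an $8$-dimensional space, because $\xi\otimes Y$ is not skew-symmetric when $Y\ne0$. This gives (ii).
\end{proof}

\subsection{The torsion}

The torsion $T\in\Gamma(\Lambda^1\otimes\Lambda^2_7)$, with components $T_{m;ij}$, and the tensors $T_8$ and $\Div T$ are defined by
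\[
\nabla_m\Phi=T_m\diamond\Phi,\qquad (T_8)_j=T_{a;ja},\qquad(\Div T)_{ij}=\nabla_aT_{a;ij}.
\]
For any $3$-tensor $C$, put
\[
\Theta(C)=e^m\wedge(C_m\diamond\Phi)=C_{mij}\,e^m\wedge e^i\wedge(e_j\lrcorner\,\Phi),\qquad\text{so that}\quad d\Phi=\Theta(T).
\]
Write $C_{mij}=h_{mij}+X_{mij}$, with $h$ symmetric and $X$ skew in $i,j$. The tensor $C'_{mij}=X_{mij}+h_{jim}-h_{ijm}$ is skew in $i,j$, and we define $\widehat C\in\Lambda^1\otimes\Lambda^2_7$ by $\widehat C_m=\pi_7(C'_m)$. Since $T_m\in\Lambda^2_7$,
\begin{equation}\label{eq:adjoint}
\langle T,\widehat C\rangle=T_{m;ij}X_{mij}+2T_{m;ij}h_{jim}=(T_{a;ij}+T_{i;ja}+T_{j;ia})\,C_{aij}.
\end{equation}

\begin{lemma}[cf.\ \cite{Fer86}]\label{lem:theta}
We have $\Theta(\widehat C)=\Theta(C)$, and $\Theta\colon\Lambda^1\otimes\Lambda^2_7\to\Lambda^5$ is an isomorphism.
\end{lemma}

\begin{proof}
The difference $(C-C')_{mij}=h_{mij}+h_{ijm}-h_{jim}$ is symmetric in $m,i$, and $C'-\widehat C\in\Lambda^1\otimes\Lambda^2_{21}$. Both are annihilated by $\Theta$, which proves the first claim. Taking $C=\xi\otimes B$, we see that $\Theta(\Lambda^1\otimes\Lambda^2_7)$ contains $\xi\wedge V_\Phi$ for every $\xi$. By Lemma~\ref{lem:count}(i) it is all of $\Lambda^5$. Both spaces have dimension $56$.
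\end{proof}

\noindent
We say that an expression is of \emph{lower order} if its value at each $x\in M$ is a smooth function of $(\Phi_x,(d\Phi)_x)\in\cA\times_M\Lambda^5$, and we write $\equiv$ for equality modulo such terms. By Lemma~\ref{lem:theta}, every smooth pointwise function of $\Phi$ and $T$ is of lower order. In particular, so is $\nabla\Phi$.

\begin{lemma}[\cite{Kar08}]\label{lem:ricci}
$R_{ij}\equiv4\nabla_i(T_8)_j-4\nabla_aT_{i;ja}$.
\end{lemma}

\begin{proof}
As in \cite{DLS24}, we differentiate $\nabla_a\Phi=T_a\diamond\Phi$ and use the Ricci identity to get $(\nabla_iT_a-\nabla_aT_i+R_{ia\cdot\cdot})\diamond\Phi\equiv0$. Differentiating $T_a=\pi_7(T_a)$ gives $\nabla_iT_a\equiv\pi_7(\nabla_iT_a)$. Hence, by \eqref{eq:pi7},
\[
\nabla_iT_{a;jb}-\nabla_aT_{i;jb}\equiv-\tfrac14R_{iajb}+\tfrac18R_{iakl}\Phi_{kljb}.
\]
Contract $a$ with $b$. The first term on the right becomes $\frac14R_{ij}$, and the second vanishes by the first Bianchi identity.
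\end{proof}

\section{The gradient flow in divergence form}\label{sec:flow}

Let $g_0$ be the metric of $\Phi_0$. From now on $(\cdot,\cdot)$, $|\cdot|$, $d^*$ and $d\mu$ denote the inner product, norm, codifferential and volume form of this fixed metric. For $\Phi\in\cA$, we define three $g_0$-symmetric endomorphisms which depend smoothly and pointwise on $\Phi$. Let $\Pi=\Pi(\Phi)$ be the $g_0$-orthogonal projection of $\Lambda^4$ onto $V_\Phi$. Define $G=G(\Phi)$ on $V_\Phi$ and $K=K(\Phi)$ on $\Lambda^5$ by
\begin{align*}
\big(G(B_1\diamond\Phi),B_2\diamond\Phi\big)\,d\mu&=\langle B_1,B_2\rangle\vol_\Phi, & B_1,B_2&\in S^2\oplus\Lambda^2_7,\\
\big(K\Theta(C_1),\Theta(C_2)\big)\,d\mu&=2\langle C_1,C_2\rangle\vol_\Phi, & C_1,C_2&\in\Lambda^1\otimes\Lambda^2_7,
\end{align*}
and extend $G$ to $\Lambda^4$ by the identity on $\ker\Pi$. Both $G$ and $K$ are positive definite.

\begin{proposition}\label{prop:div}
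There is a lower order term $q$ such that, for every Spin(7)-structure $\Phi$,
\begin{equation}\label{eq:div}
G(\Phi)\,Q(\Phi)=-\Pi(\Phi)\,d^*\big(K(\Phi)\,d\Phi\big)+q(\Phi,d\Phi).
\end{equation}
\end{proposition}

\begin{proof}
Let $A$ be the $2$-tensor in brackets in \eqref{GF}, so that $Q(\Phi)=A\diamond\Phi$. Symmetrizing Lemma~\ref{lem:ricci} gives $R_{ij}\equiv2(\cL_{T_8}g)_{ij}-2\nabla_a(T_{i;ja}+T_{j;ia})$, and hence
\begin{equation}\label{eq:A}
A_{ij}\equiv2\nabla_a(T_{a;ij}+T_{i;ja}+T_{j;ia}).
\end{equation}
Let $\eta=B\diamond\Phi$, with $B\in\Gamma(S^2\oplus\Lambda^2_7)$, be any section of $V_\Phi$. By Lemma~\ref{lem:theta},
\begin{equation}\label{eq:deta}
d\eta=e^m\wedge\nabla_m(B\diamond\Phi)=\Theta(\widehat{\nabla B})+e^m\wedge(B\diamond\nabla_m\Phi).
\end{equation}
The last term is pointwise linear in $\eta$, with lower order coefficients. For integrals, let $\equiv$ mean equality up to a term $\int_M(q,\eta)\,d\mu$ with $q\in\Gamma(V_\Phi)$ of lower order. The $\Lambda^2_{21}$ part of $A$ contributes neither to $A\diamond\Phi$ nor to $\langle A,B\rangle$. Integrating \eqref{eq:A} by parts and using \eqref{eq:adjoint}, then the definition of $K$ and \eqref{eq:deta}, we get
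\[
\int_M(GQ,\eta)\,d\mu=\int_M\langle A,B\rangle\vol_\Phi\equiv-2\int_M\langle T,\widehat{\nabla B}\rangle\vol_\Phi\equiv-\int_M(K\,d\Phi,d\eta)\,d\mu .
\]
Since $GQ$ is a section of $V_\Phi$ and $\eta$ is arbitrary, \eqref{eq:div} follows.
\end{proof}

\begin{remark}
The only properties of $Q$ used below are \eqref{eq:div}, $Q(\Phi)\in\Gamma(V_\Phi)$ and diffeomorphism invariance. They also hold if one defines the flow directly as that of $-2\grad E$, for the metric $\int_M\langle B_1,B_2\rangle\vol_\Phi$ on variations. Indeed, $E=\frac14\int_M(K\,d\Phi,d\Phi)\,d\mu$, so the variation of $2E$ in the direction $\eta$ is $\equiv\int_M(K\,d\Phi,d\eta)\,d\mu$. The proof therefore covers both descriptions of the flow. It is also unchanged if $T*T-|T|^2g$ is replaced by any other $2$-tensor built naturally and pointwise from $\Phi$ and $T$.
\end{remark}

\section{Short-time existence and uniqueness}\label{sec:ste}

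We now prove Theorem~\ref{thm:main}. A subscript $i$ on $G$, $K$, $\Pi$ or $q$ means evaluation at $\Phi_i$.

\subsection{Parabolic systems}

We use the following standard result; see \cite[Chapter 15, \S7]{Tay11}, or \cite{Hua15} for a statement on vector bundles.

\begin{theorem}\label{thm:parabolic}
Let $V$ be a vector bundle with a fibre metric $(\cdot,\cdot)_V$ over a compact manifold $M$, and let $U\subset V$ be an open neighbourhood of the zero section. Let $P\colon\Gamma(U)\to\Gamma(V)$ be given in local trivializations by
\[
P(v)=a^{ij}(x,v)\,\pt_i\pt_jv+b(x,v,\pt v),
\]
with $a^{ij}$ and $b$ smooth. Suppose that the symbol $\sigma_\xi=a^{ij}(x,0)\xi_i\xi_j$ satisfies $(\sigma_\xi\eta,\eta)_V>0$ for all $x\in M$ and all nonzero $\xi\in T_x^*M$ and $\eta\in V_x$. Then $\pt_tv=P(v)$, $v(0)=0$, has a smooth solution on $M\times[0,\varepsilon)$ for some $\varepsilon>0$.
\end{theorem}

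\subsection{Existence}

Let $V=V_{\Phi_0}$, with the fibre metric $(\cdot,\cdot)_V=(G_0\,\cdot,\cdot)$. By the inverse function theorem,
\[
\Phi\longmapsto v=\Pi_0(\Phi-\Phi_0)
\]
is a fibre-preserving diffeomorphism from a neighbourhood of $\Phi_0(M)$ in $\cA$ onto a neighbourhood $U$ of the zero section in $V$. Its fibre derivative along $\Phi_0$ is the identity.

\medskip\noindent
Pullbacks of admissible forms are admissible, so $\cL_Y\Phi\in\Gamma(V_\Phi)$ for every vector field $Y$. Define $\lambda\colon\Gamma(TM)\to\Gamma(V)$ by $\lambda Y=\cL_Y\Phi_0$. By Cartan's formula, its symbol is $\lambda_\xi Y=\xi\wedge(Y\lrcorner\,\Phi_0)$. Let $\lambda^*$ be its formal adjoint with respect to $g_0$ and $(\cdot,\cdot)_V$, and consider the modified flow
\begin{equation}\label{eq:deturck}
\pt_t\Phi=Q(\Phi)+\cL_W\Phi,\qquad W=-\lambda^*v,\qquad\Phi(0)=\Phi_0.
\end{equation}
Both sides of the first equation lie in $V_\Phi$, on which $\Pi_0$ is injective in our chart. So \eqref{eq:deturck} is equivalent to $\pt_tv=P(v):=\Pi_0(Q(\Phi)+\cL_W\Phi)$ with $v(0)=0$. By \eqref{eq:div}, $P$ has the form required in Theorem~\ref{thm:parabolic}, and its second order coefficients at $v=0$ are those of the linear operator $-G_0^{-1}\Pi_0\,d^*K_0\,d-\lambda\lambda^*$. Therefore
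\[
(\sigma_\xi\eta,\eta)_V=\big(K_0(\xi\wedge\eta),\xi\wedge\eta\big)+|(\lambda_\xi)^*\eta|^2\geq0 .
\]
Suppose that this vanishes, with $\xi\neq0$. Then $\xi\wedge\eta=0$, so $\eta$ lies in the image of $\lambda_\xi$ by Lemma~\ref{lem:count}(ii). Also $(\lambda_\xi)^*\eta=0$, so $\eta$ is orthogonal to that image. Hence $\eta=0$, and Theorem~\ref{thm:parabolic} gives a smooth solution $\bar\Phi(t)$ of \eqref{eq:deturck} on some interval $[0,\varepsilon)$.

\medskip\noindent
As $M$ is compact, the equation $\pt_t\varphi_t=-W(t)\circ\varphi_t$, $\varphi_0=\mathrm{Id}_M$, defines diffeomorphisms for all $t\in[0,\varepsilon)$. The family $\Phi(t)=\varphi_t^*\bar\Phi(t)$ starts at $\Phi_0$ and satisfies
\[
\pt_t\Phi=\varphi_t^*\big(\pt_t\bar\Phi-\cL_W\bar\Phi\big)=\varphi_t^*Q(\bar\Phi)=Q(\Phi).
\]
This proves existence.

\subsection{Uniqueness}

Let $\Phi_1,\Phi_2$ be smooth solutions of \eqref{GF} on $M\times[0,\tau]$, and put $u=\Phi_1-\Phi_2$. Constants below may depend on the two solutions, all of whose derivatives are bounded on $M\times[0,\tau]$. The pairs $(\Phi_i,d\Phi_i)$ take values in a compact subset of the submanifold $\cA\times_M\Lambda^5$ of $\Lambda^4\oplus\Lambda^5$, and smooth maps are Lipschitz on such a set. So, pointwise,
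\[
G_1-G_2,\ \ K_1-K_2,\ \ \Pi_1-\Pi_2=O(|u|),\qquad q_1-q_2=O(|u|+|du|).
\]
Applying \eqref{eq:div} to both solutions and subtracting gives
\begin{equation}\label{eq:diff}
G_1\pt_tu=-\Pi_1d^*\beta+r,
\end{equation}
where
\begin{align*}
\beta&=K_1d\Phi_1-K_2d\Phi_2=K_1du+O(|u|),\\
r&=(G_2-G_1)\pt_t\Phi_2+(\Pi_2-\Pi_1)\,d^*(K_2d\Phi_2)+q_1-q_2=O(|u|+|du|).
\end{align*}

\noindent
To handle the projection in \eqref{eq:diff}, let $D$ be the Levi-Civita connection of $g_0$. Its parallel transport is induced by linear isomorphisms of tangent spaces, so it preserves $\cA$. Hence $D_Y\Phi_i\in V_{\Phi_i}$, that is, $\Pi_iD_Y\Phi_i=D_Y\Phi_i$ for $i=1,2$ and every vector $Y$. It follows that
\[
D_Y(\Pi_1u)-D_Yu=(D_Y\Pi_1)u+(\Pi_2-\Pi_1)D_Y\Phi_2,
\]
and skew-symmetrizing gives
\begin{equation}\label{eq:proj}
d(\Pi_1u)=du+O(|u|).
\end{equation}

\noindent
Now let $f(t)=\int_M(G_1u,u)\,d\mu$. The endomorphisms $G_1$ and $K_1$ are uniformly positive definite. By \eqref{eq:diff}, \eqref{eq:proj} and Young's inequality, there are positive constants $c,C,C'$ such that
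\begin{align*}
f'(t)&=\int_M\Big(\big((\pt_tG_1)u,u\big)-2\big(\beta,d(\Pi_1u)\big)+2(r,u)\Big)\,d\mu\\
&\le\int_M\big(-c|du|^2+C|u||du|+C|u|^2\big)\,d\mu\ \le\ C'f(t).
\end{align*}
Thus $f(t)\le e^{C't}f(0)=0$, and $\Phi_1=\Phi_2$ on $[0,\tau]$. Since $\tau$ was any time up to which both solutions are defined, the proof of Theorem~\ref{thm:main} is complete.\qed

\end{document}
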